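\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\wt}{\widetilde}

\title{On Newton Polytopes and the Homomorphisms\\ of Quantum Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kitchin and Launois's classification of the homomorphisms between their quantum analogues of the Weyl algebras, over any field and with roots of unity allowed. The proof rests on the observation that, in a quantum torus, the factors of a binomial are supported on parallel lines. Their quantum versions of the Dixmier conjecture and of the tame generators problem follow in a few lines each.
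\end{abstract}

\section{Introduction}

Let $\Bbbk$ be a field. In characteristic zero, Dixmier \cite{Dixmier} proved that the automorphisms of the first Weyl algebra are \emph{tame}, that is, products of elementary ones, and he asked whether all its endomorphisms are invertible. His work suggests two problems for any analogue of the $n^{\mathrm{th}}$ Weyl algebra:
\begin{description}
\item[\rm P1:] Is the automorphism group generated by the evident automorphisms?
\item[\rm P2:] Are all endomorphisms invertible?
\end{description}

Kitchin and Launois \cite{KL} solved both problems for the tensor powers of two algebras. The first, $\mathscr{A}_{\alpha,q}$ with $\alpha,q\in\Bbbk^*$ and $q^2\neq1$, comes from the primitive quotients of $U_q^+(\mathfrak{so}_5)$ found in \cite{Launois}. It has generators $e_1,e_2,e_3$ and relations
\begin{gather*}
e_1e_3=q^{-1}e_3e_1,\qquad e_2e_3=qe_3e_2+\alpha,\qquad e_2e_1=q^{-1}e_1e_2-q^{-1}e_3,\\
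e_3^2+(q^2-1)e_3e_1e_2+\alpha q(q+1)e_1=0.
\end{gather*}
The second is the Weyl--Hayashi algebra $\mathscr{H}_q^t$ with $q^{2t}\neq1$ (see \cite{Hayashi}). It has generators $\Omega^{\pm1},\Psi,\Psi^\dag$ and relations
\[
\Psi\Omega=q\Omega\Psi,\quad \Psi^\dag\Omega=q^{-1}\Omega\Psi^\dag,\quad
\Psi\Psi^\dag=\frac{q^t\Omega^t-q^{-t}\Omega^{-t}}{q^t-q^{-t}},\quad
\Psi^\dag\Psi=\frac{\Omega^t-\Omega^{-t}}{q^t-q^{-t}}.
\]
The answers are as follows; the term \emph{qwa-tame} is recalled in Definition \ref{def:tame}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{KL}}]\label{thm:tame}
All automorphisms of $\mathscr{A}_{\alpha,q}^{\otimes n}$, for $q^2\neq1$, and of $(\mathscr{H}_q^t)^{\otimes n}$, for $q^{2t}\neq1$, are qwa-tame.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{KL}}]\label{thm:dixmier}
Suppose that $q$ is not a root of unity, and let $\alpha_i,\wt\alpha_i\in\Bbbk^*$. Then all homomorphisms $\bigotimes_{i=1}^n\mathscr{A}_{\wt\alpha_i,q}\to\bigotimes_{i=1}^n\mathscr{A}_{\alpha_i,q}$ and all endomorphisms of $(\mathscr{H}_q^t)^{\otimes n}$ are bijective.
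\end{theorem}

The case of one tensor factor was studied earlier in \cite{BJ,KL1,SV}. Automorphisms of tensor products of unlocalized quantum Weyl algebras were found by means of discriminants in \cite{CPWZ}, and Tang \cite{Tang} solved P2 for localized quantized Weyl algebras with multiplicatively independent parameters.

Theorems \ref{thm:tame} and \ref{thm:dixmier} come from the main result of \cite{KL}, a classification of all homomorphisms within a family of generalized Weyl algebras (Theorem \ref{thm:main} below). The only proof of this classification that we know is the original one. It expands products of powers of the generators as products of shifted polynomials, and then evaluates at their zeros three times over, with case distinctions: to locate the image of each tensor factor, to bound its degree, and to separate different factors.

In this article we keep the opening move of \cite{KL1,KL}, which is to use the units and the grading, and we dispense with those computations. We embed the algebra in a quantum torus and use Ostrowski's principle \cite{Ostrowski} that Newton polytopes add under multiplication. (Newton polygons have been a tool for the Weyl algebra since \cite{Dixmier}.) Only the directions of the polytopes are needed, and for these the principle has a four-line proof. It gives the units, the homogeneity of the images of the generators, their location and the shape of their coefficients. The degree bound is then the single identity (\ref{eq:identity}), and different factors are separated by one commutation relation. The torus also yields the converse half of the classification, and Theorem \ref{thm:dixmier} follows without constructing an inverse. No result of \cite{KL} is used. In Section \ref{sec:future} the same argument answers a question of \cite{KL} for all non-monomial defining polynomials.

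\section{Preliminaries}\label{sec:prelim}

Homomorphisms are unital and $\Bbbk$-linear. Fix $n,d\geq1$, put $a(h):=h^d-1$, and let $\bq=(q_1,\ldots,q_n)\in(\Bbbk^*)^n$ with $q_j^d\neq1$ for all $j$. The \emph{quantum Weyl analogue} algebra $A=A(n,d,\bq)$ of \cite{KL} has generators $h_j^{\pm1},x_j,y_j$ for $1\leq j\leq n$. Generators with different indices commute, and
\begin{equation}\label{eq:relations}
x_jh_j=q_jh_jx_j,\qquad h_jy_j=q_jy_jh_j,\qquad x_jy_j=a(q_jh_j),\qquad y_jx_j=a(h_j).
\end{equation}
Thus $A$ is the tensor product of the algebras $A(1,d,q_j)$, which are generalized Weyl algebras in the sense of \cite{Bavula}.

We use the standard embedding of such an algebra in a skew Laurent ring. Let $D:=\Bbbk[h_1^{\pm1},\ldots,h_n^{\pm1}]$, and let $\sigma_j$ be the automorphism of $D$ which multiplies $h_j$ by $q_j$ and fixes the other variables. The quantum torus
\[
T:=D[x_1^{\pm1},\ldots,x_n^{\pm1};\sigma_1,\ldots,\sigma_n]
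\]
has a basis of monomials $h^{\bnu}x^{\bk}$, with exponents $(\bnu,\bk)\in\Z^n\times\Z^n$. As an iterated skew Laurent extension of a field, it is a noetherian domain, and so has a division ring of fractions \cite[Chapters 1 and 2]{MR}.

The elements $y_j=a(h_j)x_j^{-1}$ of $T$ satisfy the defining relations, which gives a homomorphism $A\to T$. For $\bk\in\Z^n$ put
\[
v_{\bk}:=\prod_{k_j>0}x_j^{k_j}\prod_{k_j<0}y_j^{-k_j}\in A.
\]
By (\ref{eq:relations}), $A$ is the sum of the spaces $Dv_{\bk}=v_{\bk}D$, and $v_{\bk}$ maps to a nonzero element of $Dx^{\bk}$. Hence $A$ embeds in $T$, the $v_{\bk}$ form a $D$-basis of $A$, and $A\cap Dx^{\bk}=Dv_{\bk}$.

For $0\neq f\in T$, let $V(f)\subseteq\Q^{2n}$ be the span of the differences between exponents occurring in $f$. This is the space of directions of the Newton polytope of $f$. Writing $\varepsilon_j$ for the exponent of the monomial $h_j$, we have
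\[
V(y_j)=\Q\varepsilon_j.
\]
The first lemma is the form of Ostrowski's principle that we need.

\begin{lemma}\label{lem:V}
If $f,g\in T$ are nonzero, then $V(fg)=V(f)+V(g)$.
\end{lemma}

\begin{proof}
A linear form $\lambda$ on $\Q^{2n}$, applied to exponents, grades $T$ by $\Q$, and $f$ is homogeneous exactly when $\lambda$ vanishes on $V(f)$. As $T$ is a domain, top degrees add under multiplication, and so do bottom degrees. Hence $fg$ is homogeneous if and only if both $f$ and $g$ are. So the same linear forms vanish on $V(fg)$ and on $V(f)+V(g)$.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $f,g\in A$ with $0\neq fg\in D$. Then $f\in Dv_{\bk}$ and $g\in Dv_{-\bk}$ for some $\bk\in\Z^n$, and $\varepsilon_j\in V(fg)$ whenever $k_j\neq0$. If $fg=1$, then $f=\gamma h^{\bnu}$ with $\gamma\in\Bbbk^*$ and $\bnu\in\Z^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:V}, both $V(f)$ and $V(g)$ lie in $V(fg)\subseteq\Q^n\times\{0\}$. So $f\in A\cap Dx^{\bk}=Dv_{\bk}$ for some $\bk$, and likewise for $g$, where the index must be $-\bk$. If $k_j\neq0$, then $y_j$ is a factor of $f$ or of $g$, so $\varepsilon_j\in V(y_j)\subseteq V(fg)$. If $fg=1$, then $V(fg)=0$, so $\bk=0$ and $f$ has only one term.
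\end{proof}

\begin{remark}\label{rem:iso}
To pass from $A$ to the algebras of the introduction we need the known isomorphisms $\mathscr{H}_q^t\simeq A(1,2t,q)$ and $\mathscr{A}_{\alpha,q}\simeq A(1,1,q)$ (see \cite[Section 2]{KL} and \cite[Proposition 3.10]{Launois}). They play no part in the classification, and we recall them for completeness. The first is the change of generators $h=\Omega$, $x=(q^{2t}-1)\Omega^t\Psi$, $y=\Psi^\dag$. For the second, put $x=(q-1)\alpha^{-1}e_2$, $y=e_3$, $e=-\alpha q(q+1)e_1$ and $h=1+yx$. The relations of $\mathscr{A}_{\alpha,q}$ become
\[
ye=qey,\qquad xy=qh-1,\qquad qxe-ex=q(q^2-1)y,\qquad eh=y^2.
\]
They give $xh=qhx$, $hy=qyh$, $he=q^2eh$ and $hx^2e=x^2eh=(q^2h-1)(qh-1)$. So $h$ is invertible, (\ref{eq:relations}) holds, and $e=y^2h^{-1}$. Conversely, in $A(1,1,q)$ the element $e=y^2h^{-1}$ satisfies the four relations, since $xe=y(q^2-h^{-1})$ and $ex=qy(1-h^{-1})$.
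\end{remark}

\section{Classification of Homomorphisms}\label{sec:class}

Let $\wt A:=A(r,d,\wt\bq)$ be a second algebra of the family, so that $\wt q_i^{\,d}\neq1$ for $1\leq i\leq r$. Its generators and its torus carry tildes. By a \emph{datum} we mean an injection $w:\{1,\ldots,r\}\to\{1,\ldots,n\}$ together with, for each $i\leq r$,
\[
\tau_i\in\{0,1\},\quad m_i\in\Z\setminus\{0\},\quad \gamma_i\in\Bbbk^*,\quad p_i,p_i'\in\Bbbk[h_{w(i)}^{\pm1}],\quad u_i=b_ih_1^{t_{i,1}}\cdots h_n^{t_{i,n}},
\]
where $b_i\in\Bbbk^*$ and $t_{i,j}\in\Z$. We write $s_i:=(-1)^{\tau_i}$, and we let $(z_i,z_i')$ be $(x_{w(i)},y_{w(i)})$ if $\tau_i=0$ and $(y_{w(i)},x_{w(i)})$ if $\tau_i=1$. A datum determines elements
\begin{equation}\label{eq:form}
H_i=\gamma_ih_{w(i)}^{m_i},\qquad X_i=p_iu_iz_i,\qquad Y_i=z_i'p_i'u_i^{-1}
\end{equation}
of $A$. With these abbreviations, \cite[Theorem 3.1]{KL} reads as follows.

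\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every homomorphism $\psi:\wt A\to A$ sends $\wt h_i,\wt x_i,\wt y_i$ to the elements $H_i,X_i,Y_i$ of a datum which satisfies, for all $i,l\leq r$,
\begin{align}
q_{w(i)}^{s_im_i}&=\wt q_i,\label{eq:C1}\\
q_{w(i)}^{s_it_{l,w(i)}}&=q_{w(l)}^{s_lt_{i,w(l)}},\label{eq:C2}\\
p_i\,p_i'\,a\bigl(q_{w(i)}^{1-\tau_i}h_{w(i)}\bigr)&=a\bigl(\wt q_i\gamma_ih_{w(i)}^{m_i}\bigr),\label{eq:C3}\\
\gamma_i^d&=\wt q_i^{\,-\tau_id}.\label{eq:C4}
\end{align}
\item Every datum satisfying (\ref{eq:C1})--(\ref{eq:C4}) defines in this way a unique homomorphism $\wt A\to A$.
\end{enumerate}
\end{theorem}

The proof has four steps. In the first three, $\psi$ is given and $H_i,X_i,Y_i$ denote the images of $\wt h_i,\wt x_i,\wt y_i$. In Steps 1 and 2 we fix $i$ and omit it from the notation.

\subsection{Step 1}

\textit{We attach to $H$, $X$ and $Y$ a single index $j=w(i)$.}
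\medskip

The relations of $\wt A$ give
\[
XH=\wt qHX,\qquad XY=\wt q^{\,d}H^d-1,\qquad YX=H^d-1.
\]
Since $XY\neq YX$, both $X$ and $Y$ are nonzero. Lemma \ref{lem:factors} shows first that $H=\gamma h^{\bnu}$, and then that $X\in Dv_{\bk}$ and $Y\in Dv_{-\bk}$. The first relation now says that $q_1^{k_1\nu_1}\cdots q_n^{k_n\nu_n}=\wt q\neq1$, so $\bk$ and $\bnu$ are nonzero.

The space $V(XY)$ is the line through $(\bnu,0)$. By Lemma \ref{lem:factors} it contains $\varepsilon_j$ for every $j$ with $k_j\neq0$. So there is exactly one such $j$, and $V(XY)=\Q\varepsilon_j$. With $k:=k_j$ and $m:=\nu_j\neq0$, we obtain
\begin{equation}\label{eq:step1}
H=\gamma h_j^m,\qquad q_j^{km}=\wt q.
\end{equation}

\subsection{Step 2}

\textit{We show that $k=\pm1$ and read off $X$ and $Y$.}
\medskip

Put $\mu:=q_j^{md}$. Then $\mu\neq1$, because $\mu^k=\wt q^{\,d}$. One of $X,Y$ lies in $y_j^{|k|}D$, so one of the products $XY,YX$, say $F$, lies in $y_j^{|k|}A$. In either case $F=ch_j^{md}-1$ for a scalar $c$, and therefore
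\begin{equation}\label{eq:identity}
Fy_j-\mu\,y_jF=(\mu-1)\,y_j.
\end{equation}
If $|k|\geq2$, the left side lies in $y_j^2A$. Cancelling $y_j$ gives $1\in y_jA$, contrary to Lemma \ref{lem:factors}. Hence $k=(-1)^\tau$ with $\tau\in\{0,1\}$, and (\ref{eq:step1}) gives (\ref{eq:C1}).

We now have $X=Pz$ and $Y=z'P'$ with $P,P'\in D$. Since $V(P)\subseteq V(XY)=\Q\varepsilon_j$, we can write $P=pu$, with $p\in\Bbbk[h_j^{\pm1}]$ and $u$ a monomial in $D$. Put $p':=uP'$. As $zz'=a(q_j^{1-\tau}h_j)$, the relation $XY=a(\wt qH)$ is exactly (\ref{eq:C3}). Every factor in that equation other than $p'$ is a nonzero element of $\Bbbk[h_j^{\pm1}]$, so $p'\in\Bbbk[h_j^{\pm1}]$ too. This proves (\ref{eq:form}).

Finally, at $h_j=q_j^{\tau-1}$ Equation (\ref{eq:C3}) becomes $0=a(\wt q^{\,\tau}\gamma)$, by (\ref{eq:C1}). This is (\ref{eq:C4}).

\subsection{Step 3}

\textit{We compare two indices $i\neq l$.}
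\medskip

If $w(i)=w(l)$, then (\ref{eq:form}) and (\ref{eq:C1}) give $X_lH_i=\wt q_i^{\,\pm1}H_iX_l$. This is impossible, since $X_l\neq0$ commutes with $H_i$. So $w$ is injective. Consequently $z_i$ commutes with $p_l$ and $z_l$, and
\begin{equation}\label{eq:XX}
X_iX_l=q_{w(i)}^{s_it_{l,w(i)}}\,(p_ip_l\,u_iu_l\,z_iz_l).
\end{equation}
The bracket is nonzero and symmetric in $i$ and $l$, so $X_iX_l=X_lX_i$ is equivalent to (\ref{eq:C2}). As (\ref{eq:C2}) is trivial for $i=l$, part 1 is proved.

\subsection{Step 4}

\textit{We construct the homomorphism attached to a datum.}
\medskip

Given a datum satisfying the conditions, define $H_i,X_i,Y_i$ by (\ref{eq:form}). By (\ref{eq:C3}) we have $X_iY_i=a(\wt q_iH_i)\neq0$, so $X_i$ is invertible in the division ring $Q$ of fractions of $T$. The $H_i$ are commuting units. The $X_i$ commute by (\ref{eq:C2}) and (\ref{eq:XX}), and $X_iH_l=\wt q_i^{\,\delta_{il}}H_lX_i$ by (\ref{eq:C1}) and the injectivity of $w$. Hence $\wt h_i\mapsto H_i$, $\wt x_i\mapsto X_i$ defines a homomorphism $\wt T\to Q$. It sends $\wt y_i=\wt x_i^{-1}a(\wt q_i\wt h_i)$ to $Y_i$, so it maps $\wt A$ into $A$. Uniqueness holds because the images of the generators are prescribed. This proves Theorem \ref{thm:main}. \qed

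\section{The Quantum Dixmier Analogue}

Whether an endomorphism is invertible depends only on the exponents $m_i$ of its datum.

\begin{lemma}\label{lem:invertible}
An endomorphism $\psi$ of $A$ is bijective if and only if $m_i=\pm1$ for all $i$.
\end{lemma}

\begin{proof}
Here $w$ is a permutation. An automorphism acts bijectively on the group of units modulo scalars, which is free abelian on $h_1,\ldots,h_n$. This forces $m_i=\pm1$.

Conversely, if all $m_i=\pm1$, then $\psi$ restricts to an automorphism of $D$. The two values of $a$ in (\ref{eq:C3}) have the same difference between top and bottom degree, so $p_i$ and $p_i'$ are units. By (\ref{eq:form}), $\psi(v_{\bk})$ is then a unit of $D$ times $v_{\bk'}$, where $k'_{w(i)}=s_ik_i$. So $\psi$ permutes a $D$-basis of $A$ up to units, and is bijective.
\end{proof}

\begin{proposition}\label{prop:dixmier}
If $\bq=(q,\ldots,q)$ and $q$ is not a root of unity, then all endomorphisms of $A$ are bijective.
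\end{proposition}

\begin{proof}
Equation (\ref{eq:C1}) gives $s_im_i=1$, and Lemma \ref{lem:invertible} applies.
\end{proof}

Together with Remark \ref{rem:iso}, this proves Theorem \ref{thm:dixmier}. The example of \cite[Corollary 4.2]{KL} shows that roots of unity must be excluded. Indeed, if $q_i^N=1$ with $N\geq1$, then the datum of the identity map still satisfies (\ref{eq:C1})--(\ref{eq:C4}) after we change $m_i$ to $N+1$ and $p_i$ to $\sum_{l=0}^N(q_ih_i)^{dl}$.

\section{The Quantum Tame Generators Problem}

In this section $\bq=(q,\ldots,q)$, and the only condition on $q$ is $q^d\neq1$.

\begin{definition}[{\cite[Definition 5.1]{KL}}]\label{def:tame}
The \emph{qwa-tame} automorphisms of $A$ form the group generated by the following maps:
\begin{itemize}
\item $\phi_g:=g\otimes1\otimes\cdots\otimes1$, for $g\in\mathrm{Aut}\,A(1,d,q)$;
\item $\chi_w:(h_i,x_i,y_i)\mapsto(h_{w(i)},x_{w(i)},y_{w(i)})$, for a permutation $w$;
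\item $\xi_{\mathbf c}:(h_i,x_i,y_i)\mapsto(h_i,c_ix_i,y_ic_i^{-1})$, for units $c_1,\ldots,c_n$ with $c_i\sigma_i(c_l)=c_l\sigma_l(c_i)$ when $i\neq l$.
\end{itemize}
\end{definition}

The last condition says precisely that the elements $c_ix_i$ commute. So every automorphism of the shape $(h_i,x_i,y_i)\mapsto(h_i,c_ix_i,y_ic_i^{-1})$ is one of the $\xi_{\mathbf c}$.

\begin{corollary}\label{cor:tame}
All automorphisms of $A$ are qwa-tame.
\end{corollary}

\begin{proof}
Let $\psi$ be an automorphism, so that $m_i=\pm1$ for all $i$. For each $i$, the entries $\tau_i,m_i,\gamma_i,p_i,p_i'$ of its datum, with $u_i$ replaced by $1$, satisfy (\ref{eq:C1})--(\ref{eq:C4}) for $r=n=1$. By Theorem \ref{thm:main} and Lemma \ref{lem:invertible}, they define an automorphism $g_i$ of $A(1,d,q)$. The automorphism
\[
\theta:=\chi_w\circ(g_1\otimes\cdots\otimes g_n)=\chi_w\prod_{i=1}^n\chi_{(1\,i)}\,\phi_{g_i}\,\chi_{(1\,i)}
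\]
is qwa-tame, and by (\ref{eq:form})
\[
\psi(h_i)=\theta(h_i),\qquad\psi(x_i)=u_i\,\theta(x_i),\qquad\psi(y_i)=\theta(y_i)\,u_i^{-1}.
\]
Hence $\theta^{-1}\psi=\xi_{\mathbf c}$ with $c_i=\theta^{-1}(u_i)$.
\end{proof}

Together with Remark \ref{rem:iso}, this proves Theorem \ref{thm:tame}.

\begin{remark}
In \cite{KL} this result is stated for all $q$ with $q^d\neq1$, but it is deduced from \cite[Corollary 3.4]{KL}, which assumes that $q$ is not a root of unity. The proof above covers the whole range. This includes $q=-1$ with $d$ odd, where $A(1,d,q)$ has further automorphisms such as $(h,x,y)\mapsto(h^{-1},h^{-d}x,y)$.
\end{remark}

\section{Further directions}\label{sec:future}

In \cite[Section 6]{KL}, Kitchin and Launois ask whether Proposition \ref{prop:dixmier} and Tang's theorem extend to other defining polynomials, and whether this can be shown with less computation. The argument above gives the following answer. For $n=1$ the result, including the obstruction, is in \cite{KL1}.

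\begin{proposition}
Let $a\in\Bbbk[h^{\pm1}]$ have at least two terms, and define $B$ in the same way as $A$, using this $a$ in (\ref{eq:relations}). Suppose that $q_1,\ldots,q_n$ are all equal and of infinite order, or that they are multiplicatively independent. Then all endomorphisms of $B$ are bijective if and only if there are no $i$ and $\gamma\in\Bbbk^*$ with $a(\gamma)=a(q_i\gamma)=0$.
\end{proposition}

\begin{proof}
If such $i$ and $\gamma$ exist, then sending $(h_i,x_i,y_i)$ to $(\gamma,0,0)$ and fixing the other generators defines a non-injective endomorphism.

Suppose that they do not exist, and let $\psi$ be an endomorphism. The embedding in $T$ and Lemma \ref{lem:factors} hold for $B$ with the same proofs, since $V(y_j)=\Q\varepsilon_j$ still. If $X_i$ or $Y_i$ were zero, then $a(H_i)=a(q_iH_i)=0$, so the unit $H_i=\gamma h^{\bnu}$ would be a scalar of the excluded kind. Hence both are nonzero. For $\bnu\neq0$ the space $V(a(q_iH_i))$ is again the line through $(\bnu,0)$, so Step 1 applies and gives $q_j^{km}=q_i$.

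Under either hypothesis this forces $km=1$, which takes the place of the first paragraph of Step 2. The second paragraph of Step 2, Step 3 and the proof of Lemma \ref{lem:invertible} do not depend on the form of $a$. They show that $\psi$ is bijective.
\end{proof}

Identity (\ref{eq:identity}) is special to binomials, and we leave open the classification for general $a$ at roots of unity.

\end{document}
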